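\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\mcc}{mcc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qu}[thm]{Question}

\title{\textbf{Colouring Minor-Free Graphs with Few Colours}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial, Matou\v{s}ek, Sheffet and Tardos (2008) showed that $n$-vertex graphs in a proper minor-closed class have $t$-colourings whose monochromatic components have size $O(n^{2/(t+1)})$, and gave examples where $\Omega(n^{2/(2t-1)})$ is unavoidable. We determine the correct exponent for every $t$. It equals $1/\beta_t$, where $\beta_t=\frac19\big(6t+2-2(-\frac12)^t\big)$, and for $t\ge3$ it lies strictly between the two earlier exponents. The upper bound rests on a structural property of minimum separators. The consistent colourings of Esperet and Wood give the bound $O(n^{1/(t-1)})$ for graphs of bounded layered treewidth. We also determine the exponent for strong products of a graph of bounded treewidth and a path.
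\end{abstract}

\section{Introduction}

Graphs excluding a fixed minor can be coloured with monochromatic components of bounded size, provided that enough colours are available. With fewer colours the components must grow with the graph, and the basic problem is to determine how fast. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST} solved this problem for two colours, and left a polynomial gap for three or more. This paper closes that gap.

One of our tools comes from the work of Esperet and Wood~\cite{EW} on strong products. They let a tuple of distinct colours evolve along a path, one entry at a time, so that different entries are never confused. We use such tuples as changing palettes on the layers of a graph. Our disjoint tracks through a grid minor can also be described in these terms.

After fixing terminology, we describe earlier work in Sections~\ref{sec:minor} and~\ref{sec:layerintro}. Our theorems are stated in Section~\ref{sec:results}.

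\subsection{Definitions}

Graphs are finite and simple, and $[m]:=\{1,\dots,m\}$. A \defn{$t$-colouring} assigns one of $t$ colours to each vertex, and need not be proper. A \defn{monochromatic component} is a component of the subgraph induced by one colour. A colouring has \defn{clustering} $r$ if no monochromatic component has more than $r$ vertices; see~\cite{Wood} for a survey. Following~\cite{LMST}, $\mcc_t(G)$ is the least clustering of a $t$-colouring of $G$.

For a real number $r\ge1$, an \defn{$r$-separator} of $G$ is a set $S\subseteq V(G)$ such that every component of $G-S$ has at most $r$ vertices. It is \defn{minimum} if no $r$-separator of $G$ has fewer vertices.

A \defn{model} of a graph $\Gamma$ in $G$ is a family $(B_v:v\in V(\Gamma))$ of disjoint non-empty connected vertex sets of $G$, with an edge between $B_u$ and $B_v$ whenever $uv\in E(\Gamma)$. So $\Gamma$ is a minor of $G$ exactly when it has a model. Let $\nu_\Gamma(G)$ be the maximum number of pairwise vertex-disjoint models of $\Gamma$ in $G$.

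A vertex is \defn{complete} to a subgraph if it is adjacent to all of its vertices. We write $K_s+F$ for the graph obtained from $F$ by adding an $s$-clique whose vertices are complete to $F$. The \defn{strong product} $H\boxtimes P$ has vertex set $V(H)\times V(P)$, and two distinct vertices are adjacent when they are equal or adjacent in each coordinate.

\subsection{Minor-Closed Classes}\label{sec:minor}

Dujmovi\'c, Esperet, Morin and Wood~\cite{DEMW} proved that $K_h$-minor-free graphs are $(h-1)$-colourable with bounded clustering. We are therefore interested in $t$ colours with $h\ge t+2$. The following bounds are the starting point of this paper.

\begin{thm}[\cite{LMST}]\label{thm:LMST}
Fix $t\ge2$. For fixed $h$, every $n$-vertex $K_h$-minor-free graph $G$ satisfies $\mcc_t(G)=O(n^{2/(t+1)})$. There are $n$-vertex $K_{t+3}$-minor-free graphs $G$ with $\mcc_t(G)=\Omega(n^{2/(2t-1)})$.
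\end{thm}

The two exponents agree only for $t=2$, and their ratio tends to $2$ as $t$ grows. The upper bound is proved by iterating separators. By the separator theorem of Alon, Seymour and Thomas~\cite{AST}, there is an $r$-separator $S$ of size $O(n/\sqrt r)$. The vertices outside $S$ receive the first colour, and the process continues in $G[S]$.

The closest subsequent work known to us is by Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW}. They proved that $\mcc_3(G)=O(n^{4/9})$ for planar graphs $G$, by exploiting the structure of the first separator when choosing the second. The lower bound for planar graphs is $\Omega(n^{1/3})$; see~\cite{KMRV,LMST}.

\subsection{Layerings and Strong Products}\label{sec:layerintro}

A \defn{layering} of $G$ is a partition $(L_x:x\in\mathbb Z)$ of $V(G)$, with empty parts allowed, such that the ends of each edge lie in the same layer or in consecutive layers. A graph has \defn{layered treewidth} at most $w$ if it has a layering and a tree-decomposition in which each bag has at most $w$ vertices in each layer. Dujmovi\'c, Morin and Wood~\cite{DMW} showed that a minor-closed class has bounded layered treewidth if and only if it excludes an apex graph (a graph that can be made planar by deleting one vertex).

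The model example is $H\boxtimes P$, where $H$ has bounded treewidth and $P$ is a path. Esperet and Wood~\cite{EW} proved that the factor $P$ costs only one extra colour (see Lemma~\ref{lem:EW}). Campbell et al.~\cite{Campbell} showed that if such a product has $n$ vertices, then $\mcc_t(H\boxtimes P)=O(n^{t/(t^2-t+1)})$. They proved that this is optimal for $t\in\{2,3\}$, while for $t\ge4$ their lower bound is $\Omega(n^{1/(t-2/3)})$.

\subsection{Our results}\label{sec:results}

Define
\begin{equation}\label{eq:beta}
\beta_0:=0,\qquad \beta_1:=1,\qquad \beta_{j+1}:=1+\tfrac12(\beta_j+\beta_{j-1})\quad(j\ge1).
\end{equation}
Solving the recurrence gives $\beta_t=\frac19\big(6t+2-2(-\frac12)^t\big)$. Our main result is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(a)] For each $h$ there is a constant $C$ such that $\mcc_t(G)\le Cn^{1/\beta_t}$ for every $t\ge1$ and every $n$-vertex $K_h$-minor-free graph $G$.
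\item[(b)] For each fixed $t\ge1$ and every $n$, there is an $n$-vertex $K_{t+4}$-minor-free graph $G$ with $\mcc_t(G)=\Omega(n^{1/\beta_t})$.
\end{enumerate}
\end{thm}

Thus the worst case over $K_h$-minor-free graphs is $\Theta(n^{1/\beta_t})$ whenever $h\ge t+4$. The exponents compare as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$t$ & $2$ & $3$ & $4$ & $5$ & $t\to\infty$\\ \hline
lower bound of~\cite{LMST} & $2/3$ & $2/5$ & $2/7$ & $2/9$ & $\sim 1/t$\\
Theorem~\ref{thm:main} & $2/3$ & $4/9$ & $8/23$ & $16/57$ & $\sim 3/(2t)$\\
upper bound of~\cite{LMST} & $2/3$ & $1/2$ & $2/5$ & $1/3$ & $\sim 2/t$
\end{tabular}
\end{center}
In particular, the bound $O(n^{4/9})$ of~\cite{DMNW} extends from planar graphs to every proper minor-closed class, and it is optimal for $K_7$-minor-free graphs. For $t\ge3$ we do not determine the exponent in the two boundary cases $h\in\{t+2,t+3\}$, and we do not improve the bound for $3$-colouring planar graphs.

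Part (b) is proved in Section~\ref{sec:nested}. Part (a) is proved in Section~\ref{sec:minsep}, where the main step is to show that a minimum $r$-separator contains only $O(n/r)$ disjoint models of a certain fixed grid.

Since $t-1>\beta_t$ for $t\ge4$, the next result shows that classes excluding an apex graph then have a strictly smaller exponent. It is proved in Section~\ref{sec:layerings}.

\begin{thm}\label{thm:layered}
If $t\ge2$ and $G$ is an $n$-vertex graph of layered treewidth at most $w$, then $\mcc_t(G)\le w(t-1)^2\,n^{1/(t-1)}$.
\end{thm}

Finally, Section~\ref{sec:products} closes the gap left by Campbell et al.~\cite{Campbell} for products with a path, by showing that their upper bound is optimal for every number of colours.

\begin{thm}\label{thm:product}
Fix $t\ge2$. For infinitely many $n$ there are a graph $H$ of treewidth at most $t$ and a path $P$ such that $H\boxtimes P$ has $n$ vertices and $\mcc_t(H\boxtimes P)=\Omega(n^{t/(t^2-t+1)})$.
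\end{thm}

\section{Basics}

\subsection{Separators}

We begin with the colouring scheme of~\cite{LMST}.

\begin{obs}\label{obs:iterate}
Let $V(G)=S_0\supseteq S_1\supseteq\dots\supseteq S_{t-1}$, where each $S_{j+1}$ is an $r$-separator of $G[S_j]$ and $|S_{t-1}|\le r$. Then the sets $S_0\setminus S_1,\dots,S_{t-2}\setminus S_{t-1},S_{t-1}$ are the colour classes of a $t$-colouring with clustering $r$.
\end{obs}

The next lemma is folklore.

\begin{lem}\label{lem:tw}
An $n$-vertex graph $G$ of treewidth less than $w$ has an $r$-separator of size at most $wn/r$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n\le r$, take the empty set. Otherwise, root a tree-decomposition with bags of size at most $w$. Choose a node furthest from the root such that the union $U$ of the bags in its subtree has more than $r$ vertices, and let $B$ be its bag. Each component of $G-B$ that meets $U$ is covered by the bags in the subtree of a single child, so it has at most $r$ vertices. Now add $B$ to an $r$-separator of $G-U$ of size at most $w(n-r)/r$.
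\end{proof}

We use the following three published results. For $Z\subseteq V(G)$, a \defn{$Z$-path} is a path with two distinct ends in $Z$ and no internal vertex in $Z$.

\begin{thm}[Mader~\cite{Mader}]\label{thm:Mader}
For each $h$ there is an integer $d\ge1$ such that every $K_h$-minor-free graph is $d$-degenerate, and hence has an orientation with all out-degrees at most $d$.
\end{thm}

\begin{thm}[Gallai~\cite{Gallai}]\label{thm:Gallai}
For every graph $G$, set $Z\subseteq V(G)$ and integer $M\ge1$, either $G$ has $M$ vertex-disjoint $Z$-paths, or some set of at most $2M-2$ vertices meets every $Z$-path.
\end{thm}

\begin{thm}[Demaine and Hajiaghayi~\cite{DH}]\label{thm:DH}
For each $h$ there is a constant $c_0$ such that, for every $g\ge1$, every $K_h$-minor-free graph with no $g\times g$ grid minor has treewidth less than $c_0g$.
\end{thm}

Theorem~\ref{thm:DH} gives small separators in graphs with few disjoint grid minors. Arguments of this type are standard in bidimensionality theory; compare~\cite{FST}.

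\begin{lem}\label{lem:packsep}
For each $h$ and each grid $\Gamma$ there is a constant $c\ge1$ with the following property. If $G$ is an $n$-vertex $K_h$-minor-free graph, $\nu_\Gamma(G)\le m$ and $k:=n/r$, then $G$ has an $r$-separator of size at most $c\,(4\sqrt{mk}+2k)$.
\end{lem}

\begin{proof}
Suppose that $\Gamma$ is a subgraph of the $a\times a$ grid. Let $G'$ be a subgraph of $G$, and let $\nu:=\nu_\Gamma(G')$. The square grid of side $a\lceil\sqrt{\nu+1}\,\rceil$ contains $\nu+1$ disjoint copies of $\Gamma$, so it is not a minor of $G'$. By Theorem~\ref{thm:DH}, $G'$ has a tree-decomposition with bags of size at most $c(\sqrt\nu+1)$, where $c\ge1$ depends only on $h$ and $a$. As in any tree-decomposition, deleting a suitable bag leaves components with at most $|V(G')|/2$ vertices.

Starting from $G$, apply this deletion to a component with more than $r$ vertices for as long as one exists. The deleted vertices form an $r$-separator. Fix $i\ge0$, and let $G_1,\dots,G_p$ be the components treated during the process whose order lies in $(2^ir,2^{i+1}r]$. They are pairwise disjoint, since each deletion at least halves the order. Hence $p\le 2^{-i}k$ and $\sum_j\nu_\Gamma(G_j)\le m$. By the Cauchy--Schwarz inequality, the number of vertices deleted when treating them is at most
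\[
c\sum_{j=1}^p\Big(\sqrt{\nu_\Gamma(G_j)}+1\Big)\le c\,\big(2^{-i/2}\sqrt{mk}+2^{-i}k\big).
\]
Summing over $i\ge0$ gives the result.
\end{proof}

\subsection{Forcing Colours}

Our lower bounds need graphs that remain hard to colour after some vertices are deleted. Fix an integer $r\ge1$. For $f\ge0$, let $\tau_f(G)$ be the minimum size of a set $X\subseteq V(G)$ such that $G-X$ has an $f$-colouring with clustering $r$. Thus $\tau_0(G)=|V(G)|$, and $\tau_f(G)\ge1$ if and only if $G$ has no $f$-colouring with clustering $r$. Also, $\tau_f$ is additive over disjoint unions.

\begin{lem}\label{lem:force}
Consider an $f$-colouring with clustering $r$ of a graph $G$, and a subgraph $F$ of $G$.
\begin{enumerate}
\item[(a)] If $U$ is a connected monochromatic set and every vertex of $F$ has a neighbour in $U$, then the monochromatic component containing $U$ contains at least $\tau_{f-1}(F)$ vertices of $F$.
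\item[(b)] If $f\ge2$, $\tau_{f-2}(F)>2r$, and vertices $u$ and $v$ are both complete to $F$, then $u$ and $v$ have the same colour.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the vertices of $F$ with the colour of $U$ all lie in that component, and deleting them from $F$ leaves only $f-1$ colours. For (b), the colour of $u$ appears on at most $r$ vertices of $F$, and so does the colour of $v$. If these colours differ, then deleting those vertices shows that $\tau_{f-2}(F)\le2r$.
\end{proof}

\section{Nested Grids}\label{sec:nested}

This section proves Theorem~\ref{thm:main}(b). Attaching smaller examples to vertices or edges is a standard way of forcing colours; see~\cite{LMST,NSSW}. The examples in~\cite{LMST} gain from a grid only at the bottom of such a recursion. We place a grid at every level, and choose its side length according to how many deletions the previous level can withstand.

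For $f\ge0$, let $\xi_f:=1-(\beta_{f+1}-\beta_f)$. By \eqref{eq:beta},
\begin{equation}\label{eq:xi}
\xi_0=0\qquad\text{and}\qquad 2\xi_f=\beta_f-\beta_{f-1}=1-\xi_{f-1}\quad(f\ge1).
\end{equation}
In particular, $0\le\xi_f\le\frac12$.

\begin{lem}\label{lem:nested}
For all integers $f\ge0$ and $r\ge1$, there is a $K_{f+4}$-minor-free graph $G_f$ with $O_f(r^{\beta_f})$ vertices such that $\tau_f(G_f)\ge r^{\xi_f}$.
\end{lem}

\begin{proof}
We use induction on $f$, starting with $G_0:=K_1$. Whenever $G_j$ has been defined, let $F_j$ be the disjoint union of $\lceil3r^{1-\xi_j}\rceil$ copies of $G_j$. Then
\[
\tau_j(F_j)>2r\qquad\text{and}\qquad |V(F_j)|=O(r^{1-\xi_j+\beta_j})=O(r^{\beta_{j+1}}).
\]
Let $f\ge1$ and $b:=\lceil2r^{\xi_f}\rceil$. Construct $G_f$ from the $b\times b$ grid $Q$ as follows.
\begin{itemize}
\item For each vertex $u$ of $Q$, add a new copy of $G_{f-1}$ and make $u$ complete to it. We say that $u$ \defn{owns} this copy, and also owns itself.
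\item If $f\ge2$, then for each edge $uv$ of $Q$, add a new copy of $F_{f-2}$ and make $u$ and $v$ complete to it. Choose one of $u,v$ to own this copy.
\end{itemize}
By \eqref{eq:xi}, $G_f$ has $O(b^2r^{\beta_{f-1}})=O(r^{\beta_f})$ vertices. It is obtained from the planar graph $Q$ by gluing copies of $K_1+G_{f-1}$ along vertices and copies of $K_2+F_{f-2}$ along edges. All of these graphs are $K_{f+4}$-minor-free, and gluing along cliques preserves this property.

Suppose that $|X|<r^{\xi_f}$ and that $G_f-X$ has an $f$-colouring with clustering $r$. Call a vertex of $Q$ \defn{clean} if it owns no vertex of $X$. Fewer than $b/2$ vertices of $Q$ are not clean. So more than $b/2$ columns, and at least one row, consist entirely of clean vertices. Let $U$ be the union of these columns and one such row. Then $Q[U]$ is connected and $|U|>b^2/2>r^{2\xi_f}$.

We claim that $U$ is monochromatic. This is trivial for $f=1$. If $f\ge2$ and $uv$ is an edge of $Q[U]$, then the copy of $F_{f-2}$ attached to $uv$ avoids $X$, so $u$ and $v$ have the same colour by Lemma~\ref{lem:force}(b). This proves the claim.

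For each $u\in U$, the copy of $G_{f-1}$ attached to $u$ avoids $X$. By Lemma~\ref{lem:force}(a), it contributes at least $r^{\xi_{f-1}}$ vertices to the monochromatic component containing $U$. That component therefore has more than $r^{2\xi_f+\xi_{f-1}}=r$ vertices, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume that $n$ is large. By Lemma~\ref{lem:nested}, there is an integer $r=\Omega_t(n^{1/\beta_t})$ for which $G_t$ has at most $n$ vertices. Since $\tau_t(G_t)\ge1$, we have $\mcc_t(G_t)>r$. Add isolated vertices to obtain exactly $n$ vertices.
\end{proof}

\section{Consistent Colourings}\label{sec:consistent}

We recall the notion introduced by Esperet and Wood~\cite{EW}, in the case of paths. Give each vertex $x$ of a path a tuple $\alpha_x=(\alpha_x^1,\dots,\alpha_x^q)$ of distinct elements of a palette of size $p$. This is a \defn{consistent $(p\!:\!q)$-colouring} if
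\[
\alpha_x^i\ne\alpha_y^j\qquad\text{whenever $x$ and $y$ are adjacent and $i\ne j$.}
\]
It has \defn{clustering} $c$ if no element of the palette occurs in the tuples of more than $c$ consecutive vertices. Their construction uses the following rule, which clearly guarantees consistency: in passing from a vertex to the next, change at most one entry, and change it to an element that is absent from the current tuple.

\begin{lem}[\cite{EW}]\label{lem:EW}
Let $q\ge1$ and let $P$ be a path. Then $P$ has a consistent $(q+1\!:\!q)$-colouring with clustering $q$. Consequently, $\mcc_{q+1}(H\boxtimes P)\le q\cdot\mcc_q(H)$ for every graph $H$.
\end{lem}

\subsection{Tracks in a Grid}\label{sec:tracks}

We first give a routing lemma that can be phrased in these terms, with the rows of a grid as the palette. Consistency then says that the entries of the tuple follow disjoint tracks.

Fix $h\ge2$, let $d$ be as in Theorem~\ref{thm:Mader}, and set $N:=(d+2)h^2$. Let $\Gamma$ be the grid with vertex set
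\[
[Nh^2]\times\{1-h,\dots,h-1\}.
\]
The \defn{terminals} of $\Gamma$ are the vertices $z_p:=(ph^2,0)$ for $p\in[N]$. Let $Z$ be the set of terminals.

\begin{lem}\label{lem:tracks}
For every function $\phi\colon Z\to[h]$, there are disjoint connected sets $W_1,\dots,W_h\subseteq V(\Gamma)$ such that $z\in W_{\phi(z)}$ for each $z\in Z$.
\end{lem}

\begin{proof}
For $s\in[h]$, let $\sigma_s:=(1-s,2-s,\dots,h-s)$, so that the $s$-th entry of $\sigma_s$ is $0$. A \defn{move} changes one entry of a tuple by $\pm1$, to a value in $\{1-h,\dots,h-1\}$ that is absent from the tuple. Moves are reversible. For $s<h$, decreasing the entries in the order $1,\dots,h$ transforms $\sigma_s$ into $\sigma_{s+1}$ in $h$ moves. So any $\sigma_s$ can be transformed into any $\sigma_{s'}$ in fewer than $h^2$ moves.

It follows that there are tuples $\alpha_1,\dots,\alpha_{Nh^2+1}$ such that consecutive tuples are equal or differ by a move, and $\alpha_{ph^2}=\sigma_{\phi(z_p)}$ for each $p\in[N]$. They form a consistent $(2h-1\!:\!h)$-colouring of a path. Define
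\[
W_i:=\big\{(x,\alpha_x^i),\,(x,\alpha_{x+1}^i):x\in[Nh^2]\big\}.
\]
The two vertices listed for a given $x$ are equal or adjacent, and the second is adjacent to the first vertex listed for $x+1$. Hence $W_i$ is connected. For $i\ne j$, consistency and the distinctness of entries show that $\{\alpha_x^i,\alpha_{x+1}^i\}$ and $\{\alpha_x^j,\alpha_{x+1}^j\}$ are disjoint. Hence $W_i\cap W_j=\emptyset$. Finally, the $\phi(z_p)$-th entry of $\alpha_{ph^2}$ is $0$, so $z_p\in W_{\phi(z_p)}$.
\end{proof}

It is well known that a grid with many disjoint long jumps contains a large clique minor. This fact and a path-packing argument appear in proofs of the Flat Wall Theorem~\cite{RS,KTW}. Lemma~\ref{lem:tracks} gives the version we need directly.

\begin{lem}\label{lem:jumps}
Let $(B_v:v\in V(\Gamma))$ be a model of $\Gamma$ in a graph $G$. Suppose that $G$ has $\binom h2$ disjoint paths whose interiors avoid the model, and whose ends lie in sets $B_z$ with $z\in Z$, no two ends in the same set. Then $G$ has a $K_h$ minor.
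\end{lem}

\begin{proof}
Index the paths by the pairs $\{i,j\}\subseteq[h]$. If the path indexed by $\{i,j\}$ joins $B_z$ to $B_{z'}$, set $\phi(z):=i$ and $\phi(z'):=j$. Extend $\phi$ arbitrarily to $Z$, and apply Lemma~\ref{lem:tracks}. The $h$ sets $\bigcup_{v\in W_i}B_v$ are disjoint and connected, and each pair of them is joined by its own path. Adding the interior of each path to the set at one of its ends gives a model of $K_h$.
\end{proof}

\subsection{Minimum Separators}\label{sec:minsep}

We keep the notation $h,d,N,\Gamma,Z$ from Section~\ref{sec:tracks}. The next lemma says that a model of $\Gamma$ inside a minimum separator must be large, or must border a large part of the graph. Otherwise, part of the model could be released from the separator in exchange for fewer vertices.

\begin{lem}\label{lem:exchange}
Let $S$ be a minimum $r$-separator of a $K_h$-minor-free graph $G$. Let $(B_v:v\in V(\Gamma))$ be a model of $\Gamma$ in $G[S]$, with union $B$. Let $R$ be the union of the vertex sets of those components of $G-S$ that have a neighbour in $B$. Then
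\[
|B|+|R|>(d+1)r.
\]
\end{lem}

\begin{proof}
Suppose that $|B|+|R|\le(d+1)r$. Let $G^*$ be obtained from $G\big[R\cup\bigcup_{z\in Z}B_z\big]$ by contracting each set $B_z$ with $z\in Z$ to a single vertex, also called $z$. The interior of a $Z$-path in $G^*$ lies in $R$, so it avoids $B$. By Lemma~\ref{lem:jumps}, $G^*$ does not have $\binom h2$ disjoint $Z$-paths. By Theorem~\ref{thm:Gallai}, there is a set $A\subseteq V(G^*)$ with $|A|<h^2$ that meets every $Z$-path.

For $z\in Z\setminus A$, let $D_z\subseteq B\cup R$ be the set of vertices of $G$ corresponding to the component of $G^*-A$ that contains $z$. No component of $G^*-A$ contains two terminals, so the sets $D_z$ are pairwise disjoint. There are at least $N-h^2=(d+1)h^2$ of them, and their total size is at most $(d+1)r$. Let $D$ be the union of the $h^2$ smallest ones. Then $|D|\le r$. Moreover, $|D\cap S|\ge h^2$, since $B_z\subseteq D_z\cap S$. Define
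\[
S':=(S\setminus D)\cup(A\setminus Z).
\]
Then $|S'|\le|S|-h^2+|A|<|S|$.

We show that every vertex $y\notin D$ with a neighbour $x\in D$ lies in $S'$. This is clear if $y\in S$. If $y\notin S$, then $y\in R$, because $x\in B\cup R$. So $y$ is a vertex of $G^*$, adjacent to the vertex that represents $x$. Since $y\notin D$, it follows that $y\in A\setminus Z$, as required.

Hence each component of $G-S'$ is either contained in $D$ or disjoint from $D$. In the first case it has at most $r$ vertices. In the second case it avoids $S$, so again it has at most $r$ vertices. Thus $S'$ is an $r$-separator smaller than $S$, which is a contradiction.
\end{proof}

Disjoint models may border the same components, but sparsity limits this sharing.

\begin{thm}\label{thm:packing}
If $S$ is a minimum $r$-separator of an $n$-vertex $K_h$-minor-free graph $G$, then $\nu_\Gamma(G[S])\le dn/r$.
\end{thm}

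\begin{proof}
Let $B^1,\dots,B^p$ be the unions of $p$ disjoint models of $\Gamma$ in $G[S]$. Each $B^i$ is connected. Contract each $B^i$ and each component of $G-S$ to a single vertex, and orient the resulting minor with out-degrees at most $d$, using Theorem~\ref{thm:Mader}.

For a component $K$ of $G-S$, write $K\to B^i$ if there is an edge directed from $K$ to $B^i$. At most $d$ components are adjacent to $B^i$ by an edge directed the other way, and together they have at most $dr$ vertices. So Lemma~\ref{lem:exchange} gives
\[
|B^i|+\sum_{K\to B^i}|V(K)|>r\qquad\text{for each }i\in[p].
\]
When these inequalities are added, each component $K$ is counted at most $d$ times. Hence $pr\le|S|+d(n-|S|)\le dn$.
\end{proof}

We can now complete the proof of the main theorem. Each round of Observation~\ref{obs:iterate} benefits from the minimality of the separator chosen in the previous round, which accounts for the second-order recurrence~\eqref{eq:beta}.

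\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We may assume that $h\ge2$ and $n\ge1$. Let $c$ be the constant from Lemma~\ref{lem:packsep} for $h$ and $\Gamma$. Set
\[
C:=c\,(4\sqrt d+2),\qquad \rho:=n^{1/\beta_t},\qquad r:=C\rho.
\]
Let $S_0:=V(G)$, and for $j\ge0$ let $S_{j+1}$ be a minimum $r$-separator of $G[S_j]$. Write $s_j:=|S_j|$ for $j\ge0$, and $s_{-1}:=nr$. For every $j\ge0$,
\[
s_j\le s_{j-1}\qquad\text{and}\qquad \nu_\Gamma(G[S_j])\le d\,s_{j-1}/r.
\]
The second inequality is trivial for $j=0$, and for $j\ge1$ it is Theorem~\ref{thm:packing} applied to $G[S_{j-1}]$. By Lemma~\ref{lem:packsep} and the minimality of $S_{j+1}$,
\begin{equation}\label{eq:rec}
s_{j+1}\le c\left(\frac{4\sqrt{d\,s_{j-1}s_j}}{r}+\frac{2s_j}{r}\right)\le\frac{\sqrt{s_{j-1}s_j}}{\rho}.
\end{equation}

We claim that $s_j\le Cn\rho^{1-\beta_{j+1}}$ for all $j\ge-1$. For $j=-1$ and $j=0$, this says that $nr\le Cn\rho$ and $n\le Cn$. If it holds for $j-1$ and $j$, then \eqref{eq:rec} and \eqref{eq:beta} give
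\[
s_{j+1}\le Cn\rho^{-(\beta_j+\beta_{j+1})/2}=Cn\rho^{1-\beta_{j+2}},
\]
which proves the claim. In particular, $s_{t-1}\le Cn\rho^{1-\beta_t}=r$. By Observation~\ref{obs:iterate}, $\mcc_t(G)\le r=Cn^{1/\beta_t}$.
\end{proof}

Two values of $h$ remain for each $t\ge3$. For $t=3$ and $h=5$, the following question is closely related to the planar problem discussed in Section~\ref{sec:minor}.

\begin{qu}
For $t\ge3$ and $h\in\{t+2,t+3\}$, what is the order of growth of the maximum of $\mcc_t(G)$ over $n$-vertex $K_h$-minor-free graphs $G$?
\end{qu}

\subsection{Layerings}\label{sec:layerings}

We now use consistent colourings as changing palettes. The proof of Lemma~\ref{lem:EW} in~\cite{EW} starts from a colouring of the factor $H$ with small clustering. It is in fact enough to have a colouring whose clustering is small within any few consecutive layers, and separators provide one. Overlapping blocks of layers were used in a similar way for graphs of bounded degree in~\cite{DEMWW}.

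\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Let $q:=t-1$ and $r:=wq^2n^{1/q}$. Fix a layering $(L_x)$ witnessing that $G$ has layered treewidth at most $w$. A \defn{window} is a union of $q$ consecutive layers. Each window induces a graph of treewidth less than $wq$, and each vertex lies in $q$ windows.

Let $S_1:=V(G)$. For $j\in[q-1]$, obtain $S_{j+1}\subseteq S_j$ as follows. For each window $W$, take the $r$-separator of $G[S_j\cap W]$ given by Lemma~\ref{lem:tw}, and let $S_{j+1}$ be the union of these separators. Then $|S_{j+1}|\le wq^2|S_j|/r=n^{-1/q}|S_j|$, so $|S_q|\le n^{1/q}\le r$.

The \defn{level} of a vertex is the largest $j\in[q]$ for which it lies in $S_j$. By construction, a connected set of vertices that have the same level and lie in a common window has at most $r$ elements.

Let $(\alpha_x)$ be a consistent $(q+1\!:\!q)$-colouring with clustering $q$ of a path whose vertices are consecutive integers, including all $x$ with $L_x\ne\emptyset$. It exists by Lemma~\ref{lem:EW}. Give colour $\alpha_x^j$ to each vertex of level $j$ in $L_x$. This uses at most $t$ colours.

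Consider a monochromatic component $K$. Adjacent vertices of $K$ have the same level: within a layer this holds because the entries of $\alpha_x$ are distinct, and between consecutive layers it holds by consistency. The layers meeting $K$ are consecutive, and the colour of $K$ occurs in each of their tuples, so there are at most $q$ of them. Thus $K$ has a single level and lies in a window, and so $|V(K)|\le r$.
\end{proof}

\subsection{Products with a Path}\label{sec:products}

To explain the construction, we recall why the upper bound of Campbell et al.~\cite{Campbell} holds. Suppose that $H$ has $m$ vertices and bounded treewidth, $P$ has $\ell$ vertices, and $n=m\ell$. By Lemma~\ref{lem:tw} and Observation~\ref{obs:iterate}, $\mcc_f(H)=O(m^{1/f})$ for each $f$. Copying a $t$-colouring of $H$ along $P$ gives clustering $O(\ell m^{1/t})$, while Lemma~\ref{lem:EW} gives clustering $O(m^{1/(t-1)})$. The smaller of these is $O(n^{t/(t^2-t+1)})$, and the two balance when $\ell=k$ and $m=k^{t(t-1)}$. We adapt the nested grids of Section~\ref{sec:nested} to these proportions.

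\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $k\ge1$ be an integer, let $r:=k^t$, and let $P$ be the path with vertices $1,\dots,2k$. Implied constants depend only on $t$.

Let $J_0$ consist of $2r+1$ isolated vertices. For $f\ge1$, let $J_f$ be the disjoint union of $2r+1$ copies of $K_1+J_{f-1}$. Then $J_f$ has treewidth at most $f$ and $O(r^{f+1})$ vertices. Moreover, $\tau_f(J_f)>2r$ by induction, since Lemma~\ref{lem:force}(a) shows that $\tau_f(K_1+J_{f-1})\ge1$.

Let $H_0:=K_1$. For $f\in[t]$, put
\[
(b,m):=\begin{cases}(2k,\;k^{t-2})&\text{if }f<t,\\(1,\;k^{t-1})&\text{if }f=t.\end{cases}
\]
Construct $H_f$ from a path $u_1,\dots,u_b$ by doing the following for each $i\in[b]$.
\begin{itemize}
\item Add $m$ new copies of $H_{f-1}$, and make $u_i$ complete to them.
\item If $f\ge2$, add a new copy of $J_{f-2}$. Make $u_i$ complete to it, and also $u_{i+1}$ if $i<b$.
\end{itemize}
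We say that $u_i$ \defn{owns} itself and all the vertices added in step $i$. As the pieces are glued along cliques, $H_f$ has treewidth at most $f$. We have $bm\le2k^{t-1}$ and $br^{f-1}\le2k^{(t-1)f}$ in both cases. Hence $|V(H_f)|=O(k^{(t-1)f})$ by induction, and $H_t\boxtimes P$ has $n=O(k^{t^2-t+1})$ vertices.

We prove by induction that
\[
\tau_f(H_f\boxtimes P)\ge k\quad\text{for }0\le f<t,\qquad\text{and}\qquad\tau_t(H_t\boxtimes P)\ge1.
\]
The case $f=0$ is clear. Let $f\in[t]$, and suppose that $(H_f\boxtimes P)-X$ has an $f$-colouring with clustering $r$, where $|X|<k$ if $f<t$, and $X=\emptyset$ if $f=t$.

The vertices $(u_i,y)$ span a grid with $b$ columns $\{u_i\}\times V(P)$ and $2k$ rows. Call $(u_i,y)$ \defn{clean} if $X$ contains no vertex $(v,y)$ with $v$ owned by $u_i$. Call a row or column clean if all its vertices are. Fewer than $k$ grid vertices are not clean, so some row is clean. If $f<t$ then more than $k$ columns are clean, and if $f=t$ then the only column is clean. Let $U$ be the union of the clean columns and one clean row. It is connected by horizontal and vertical grid edges.

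Consider such an edge in $U$, joining $(u_i,y)$ to $(u_{i+1},y)$ or to $(u_i,y+1)$. If $f\ge2$, let $J$ be the copy of $J_{f-2}$ owned by $u_i$. Both ends of the edge are complete to $J\times\{y\}$, which avoids $X$. By Lemma~\ref{lem:force}(b) they have the same colour. So $U$ is monochromatic, and this is trivially true for $f=1$ as well.

Now let $H'$ be one of the $m$ copies of $H_{f-1}$ attached to a vertex $u_i$ whose column is clean. Then $H'\boxtimes P$ avoids $X$, and each of its vertices has a neighbour in that column. By Lemma~\ref{lem:force}(a) and induction, it contributes at least $k$ vertices to the monochromatic component containing $U$. In both cases there are at least $k^{t-1}$ such copies $H'$. Counting $U$ itself, the component has more than $k^t=r$ vertices, which is a contradiction.

Therefore $\mcc_t(H_t\boxtimes P)>k^t=\Omega(n^{t/(t^2-t+1)})$. Since $n\ge2k$ and $k$ is arbitrary, the result follows.
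\end{proof}

A product of a path and a graph of bounded treewidth has bounded layered treewidth. So by Theorems~\ref{thm:layered} and~\ref{thm:product}, the worst exponent for classes of bounded layered treewidth lies between $1/(t-1+\frac1t)$ and $1/(t-1)$.

\begin{qu}
For $t\ge3$, does every $n$-vertex graph $G$ of bounded layered treewidth satisfy $\mcc_t(G)=O(n^{t/(t^2-t+1)})$?
\end{qu}

\end{document}
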